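\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbf{Z}}

\begin{document}

\title{Supermodular Extensions of the Goldberg--Seymour,\\ Vizing, and Shannon Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a set function $g$, the supermodular coloring problem asks for a coloring of the ground set in which every set $X$ receives at least $g(X)$ colors. Mizutani extended Vizing's theorem to this problem, giving a sufficient condition for intersecting 2/3-supermodular functions.

This paper strengthens that condition to a characterization. In particular, for every intersecting 2/3-supermodular function with $g(X)\le |X|$, the least number of colors lies between $\max\{\Delta,\Gamma\}$ and $\max\{\Delta+1,\Gamma\}$, where $\Delta$ is the maximum of $g$ and $\Gamma$ is an odd-set density. The additive term $1$ cannot be removed. The proof shows that every minimal obstruction is a multigraph, and then uses the Goldberg--Seymour theorem. We also extend the theorems of Vizing and Shannon to multigraphs with an arbitrary intersecting supermodular function at each vertex. The extension of Vizing's theorem contains Schrijver's supermodular coloring theorem in full.
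\end{abstract}

\section{Introduction}
\subsection{Edge-coloring}
Let $G=(V,E)$ be a loopless multigraph. We write $\delta(v)$ for the set of edges at $v$ and $\deg(v)$ for its size. The number of edges joining $v$ and $w$ is $\mu(v,w)$, and $\mu(v)=\max_w\mu(v,w)$. The maxima of $\deg(v)$ and $\mu(v)$ are $\Delta(G)$ and $\mu(G)$. Throughout, $k$ is a positive integer and $[k]=\{1,\dots,k\}$. The following bounds on the chromatic index $\chi'(G)$ are classical.

\begin{thm}[K\H{o}nig \cite{konig}, Shannon \cite{shannon}, Vizing \cite{vizing}]
Every multigraph satisfies $\chi'(G)\le\lfloor 3\Delta(G)/2\rfloor$ and $\chi'(G)\le\Delta(G)+\mu(G)$. If $G$ is bipartite, then $\chi'(G)=\Delta(G)$.
\end{thm}

For $S\subseteq V$, let $E[S]$ be the set of edges with both ends in $S$, and $E^+[S]$ the set of edges with at least one end in $S$. Goldberg \cite{goldberg} and Seymour \cite{seymour} conjectured that, once $k>\Delta(G)$, the only obstructions to a $k$-edge-coloring are dense sets of odd size. Chen, Jing, and Zang proved this; see also \cite{chyz}.

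\begin{thm}[Chen, Jing, and Zang \cite{cjz}]\label{thm:gs}
If $k\ge\Delta(G)+1$ and $|E[S]|\le k(|S|-1)/2$ for every $S\subseteq V$ of odd size, then $\chi'(G)\le k$.
\end{thm}

More generally, one may ask for a coloring, not necessarily proper, in which each vertex sees a prescribed number of colors. Extending a theorem of Gupta \cite{gupta}, Mizutani obtained the following.

\begin{thm}[Mizutani \cite{mizutani}]\label{thm:mizgraph}
Let $c:V\to\Z_{\ge0}$ satisfy $c(v)\le\min\{\deg(v),k\}$. If $\{v\mid c(v)+\mu(v)>k\}$ is a stable set, then there is $\pi:E\to[k]$ with $|\pi(\delta(v))|\ge c(v)$ for all $v$.
\end{thm}

Our first step is the corresponding form of Theorem \ref{thm:gs}.

\begin{thm}\label{thm:demand}
Let $c:V\to\Z$ satisfy $c(v)\le\min\{\deg(v),k-1\}$. There is $\pi:E\to[k]$ with $|\pi(\delta(v))|\ge c(v)$ for all $v$ if and only if
\begin{equation}\label{eq:odd}
\sum_{v\in S}c(v)\le k\,\frac{|S|-1}{2}+|E^+[S]|
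\end{equation}
for every $S\subseteq V$ of odd size.
\end{thm}

\subsection{Supermodular coloring}
Let $U$ be a finite set, $\F\subseteq 2^U$, and $g:\F\to\Z$. A \textit{$k$-coloring} of $g$ is a map $\pi:U\to[k]$ with $|\pi(X)|\ge g(X)$ for all $X\in\F$. An obvious necessary condition is
\begin{equation}\label{eq:trivial}
g(X)\le\min\{|X|,k\}\qquad(X\in\F).
\end{equation}
We say that $X,Y\in\F$ \textit{conflict} if $X\cap Y\ne\emptyset$ and the following statement fails:
\[
X\cup Y,\ X\cap Y\in\F\quad\text{and}\quad g(X)+g(Y)\le g(X\cup Y)+g(X\cap Y).
\]
Conflicting sets are incomparable under inclusion. The function $g$ is \textit{intersecting supermodular} if no two sets conflict. Schrijver's supermodular coloring theorem extends K\H{o}nig's theorem to such functions.

\begin{thm}[Schrijver \cite{schrijver}]\label{thm:schrijver}
Two intersecting supermodular functions on subsets of $U$ that satisfy \eqref{eq:trivial} have a common $k$-coloring.
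\end{thm}

List versions of Theorem \ref{thm:schrijver} are given in \cite{iwata,yokoi}. To reach non-bipartite graphs, Mizutani \cite{mizutani} introduced a larger class. In our terminology, $g$ is \textit{intersecting 2/3-supermodular} if, among any three distinct members of $\F$ with a common element, at most one pair conflicts. For example, this holds for every function on the family of stars $\{\delta(v)\mid v\in V\}$. Let $D_\F(X)$ be the largest value of $|X\cap Y|$ over the sets $Y\in\F$ incomparable with $X$, or $0$ if there are none.

\begin{thm}[Mizutani \cite{mizutani}]\label{thm:miz}
Let $g$ be intersecting 2/3-supermodular and satisfy \eqref{eq:trivial}. If no two members of $\mathcal L=\{X\in\F\mid g(X)+D_\F(X)>k\}$ conflict, then $g$ has a $k$-coloring.
\end{thm}

Theorem \ref{thm:miz} leaves two questions. Its condition is far from necessary, so one would like to know the true number of colors. Also, it contains Theorem \ref{thm:schrijver} only for a single function, so one would like an extension of Vizing's theorem that contains the whole of Theorem \ref{thm:schrijver}. This paper answers both.

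An \textit{odd family} consists of $2t+1$ members $X_1,\dots,X_{2t+1}$ of $\F$, where $t\ge1$, such that no element lies in three of them. It is \textit{$k$-overfull} if
\[
\sum_i g(X_i)>kt+\Bigl|\bigcup_i X_i\Bigr|.
\]
The following is our main result.

\begin{thm}\label{thm:main}
Let $g$ be intersecting 2/3-supermodular and satisfy \eqref{eq:trivial}. Suppose that $g(W)+|X\cap W|\le k$ whenever $X$ and $W$ conflict and $g(X)=k$. Then $g$ has a $k$-coloring if and only if there is no $k$-overfull odd family.
\end{thm}

The hypotheses of Theorem \ref{thm:miz} imply those of Theorem \ref{thm:main} (Section \ref{sec:impl}). Moreover, the condition on conflicting sets is vacuous when $k$ exceeds all values of $g$. This gives a bound that needs no condition on intersections. Let $\chi(g)$ be the least $k$ for which $g$ has a $k$-coloring, and put
\[
\Delta(g)=\max\bigl(\{1\}\cup g(\F)\bigr),\qquad
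\Gamma(g)=\max\left\lceil\frac{\sum_i g(X_i)-|\bigcup_i X_i|}{t}\right\rceil .
\]
The second maximum is over all odd families, and is $0$ if there are none.

\begin{cor}\label{cor:main}
Every intersecting 2/3-supermodular function with $g(X)\le|X|$ for all $X\in\F$ satisfies
\[
\max\{\Delta(g),\Gamma(g)\}\le\chi(g)\le\max\{\Delta(g)+1,\Gamma(g)\}.
\]
In particular, $\chi(g)=\Gamma(g)$ whenever $\Gamma(g)>\Delta(g)$.
\end{cor}

For $g(X)=|X|$ on the stars of a multigraph, this is Theorem \ref{thm:gs}. The Petersen graph has $\Delta=\Gamma=3$ and $\chi=4$. Hence neither the term $+1$ nor the condition on conflicting sets in Theorem \ref{thm:main} can be dropped. Deciding between the two possible values is NP-hard already for cubic graphs \cite{holyer}. To see the gain over Theorem \ref{thm:miz}, take a cycle of length $2t+1$ with each edge repeated $m$ times. Theorem \ref{thm:miz} requires $3m$ colors, while Corollary \ref{cor:main} gives the exact value $2m+\lceil m/t\rceil$.

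For the second question we use a wider framework. A \textit{supermodular system} on a multigraph $G$ assigns to each vertex $v$ a family $\F_v\subseteq2^{\delta(v)}$ and an intersecting supermodular function $g_v:\F_v\to\Z$ with $g_v(X)\le|X|$. We put $c(v)=\max(\{0\}\cup g_v(\F_v))$. A \textit{$k$-coloring} of the system is a map $E\to[k]$ that is a $k$-coloring of every $g_v$. Theorem \ref{thm:schrijver} is the case of a multigraph with two vertices. Even that case goes beyond the 2/3-supermodular class, since a set at one vertex may conflict with many sets through the same edge at the other vertex.

\begin{thm}\label{thm:vizing}
Consider a supermodular system with $c(v)\le k$ for all $v$, and let $S=\{v\mid c(v)+\mu(v)>k\}$. If no closed trail of odd length uses an edge with both ends in $S$, then the system has a $k$-coloring.
\end{thm}

The hypothesis holds if $G$ is bipartite, and it holds if $S$ is stable. In particular, $\max_v(c(v)+\mu(v))$ colors always suffice. Shannon's bound extends as well, and it remains sharp because it is sharp for multigraphs.

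\begin{thm}\label{thm:shannon}
A supermodular system with $c(v)\le\Delta$ for all $v$ has a $k$-coloring for every $k\ge\lfloor3\Delta/2\rfloor$.
\end{thm}

Theorem \ref{thm:gs} is the only coloring theorem that we use without proof. It is not needed for Theorems \ref{thm:vizing} and \ref{thm:shannon}. Several of our tools come from earlier work. Partial colorings and the uncrossing of tight sets follow \cite{schrijver,mizutani}, and effective sets are taken from \cite{yokoi}. The proof of Theorem \ref{thm:demand} adapts the splitting-off argument that Cao, Chen, Ding, Jing, and Zang \cite{cao} used for edge covers. The proof of Theorem \ref{thm:vizing} is a fan argument in the tradition of \cite{vizing,berge}, and the idea of holding two colors ready for each edge at the center goes back to \cite{efk}.

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects basic facts on partial colorings. Section \ref{sec:demand} proves Theorem \ref{thm:demand}, and Section \ref{sec:system} proves Theorems \ref{thm:vizing} and \ref{thm:shannon}. Section \ref{sec:main} reduces intersecting 2/3-supermodular functions to multigraphs and proves Theorem \ref{thm:main}. Section \ref{sec:impl} derives the earlier theorems from ours and states a question that we leave open.

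\section{Partial colorings and tight sets}\label{sec:prelim}
We begin with the count that gives the necessity in Theorems \ref{thm:demand} and \ref{thm:main}.

\begin{clm}\label{clm:count}
If no element lies in three of the sets $X_1,\dots,X_{2t+1}\subseteq U$, then every $\pi:U\to[k]$ satisfies $\sum_i|\pi(X_i)|\le kt+|\bigcup_iX_i|$.
\end{clm}
\begin{proof}
Suppose that a color occurs in exactly $j$ of the sets. It then occurs on at least $\lceil j/2\rceil\ge j-t$ elements of their union. Sum this over the $k$ colors.
\end{proof}

Let $g$ satisfy \eqref{eq:trivial}. A \textit{partial coloring} is a map $\pi:T\to[k]$ with $T\subseteq U$. We abbreviate $\pi(X\cap T)$ to $\pi(X)$, and say that $X$ \textit{has} the colors in $\pi(X)$. Define
\[
f_\pi(X)=|X\setminus T|+|\pi(X)|\qquad(X\subseteq U).
\]
This function is monotone in $X$, and direct counting gives
\begin{equation}\label{eq:sub}
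f_\pi(X)+f_\pi(Y)=f_\pi(X\cup Y)+f_\pi(X\cap Y)+\bigl|(\pi(X)\cap\pi(Y))\setminus\pi(X\cap Y)\bigr|.
\end{equation}
No value of $f_\pi$ decreases when an element is uncolored, or when it is recolored with a color not used by $\pi$.

We call $\pi$ \textit{feasible} if $f_\pi(X)\ge g(X)$ for all $X\in\F$, and we then call $X$ \textit{tight} if equality holds. A set $T$ is \textit{colorable} if it is the domain of a feasible partial coloring. It is \textit{critical} if it is not colorable but all its proper subsets are. The empty set is colorable. So if $g$ has no $k$-coloring, then a nonempty critical set exists.

\begin{clm}\label{clm:uncross}
Let $X$ and $Y$ be tight sets that intersect and do not conflict. Then $X\cup Y$ and $X\cap Y$ are tight, and $\pi(X\cap Y)=\pi(X)\cap\pi(Y)$.
\end{clm}
\begin{proof}
We have $f_\pi(X)+f_\pi(Y)\le g(X\cup Y)+g(X\cap Y)\le f_\pi(X\cup Y)+f_\pi(X\cap Y)$. Compare this with \eqref{eq:sub}.
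\end{proof}

\begin{clm}\label{clm:extend}
Let $\pi$ be feasible and let $u$ be uncolored. Giving $u$ the color $\gamma$ preserves feasibility if and only if no tight set containing $u$ has the color $\gamma$. A tight set $X$ containing $u$ has at most $g(X)-1\le k-1$ colors.
\end{clm}
\begin{proof}
Coloring $u$ lowers $f_\pi(X)$ by one if $u\in X$ and $\gamma\in\pi(X)$, and leaves it unchanged otherwise. The last assertion follows from $f_\pi(X)\ge1+|\pi(X)|$.
\end{proof}

\section{An extension of the Goldberg--Seymour theorem}\label{sec:demand}
\begin{proof}[Proof of Theorem \ref{thm:demand}]
Necessity follows from Claim \ref{clm:count}. We prove sufficiency by induction on $|E|$. Put $s(v)=\deg(v)-c(v)\ge0$ and $w(v)=k-c(v)+s(v)>0$. Let $d(S)$ be the number of edges with exactly one end in $S$, and define
\begin{equation}\label{eq:h}
h(S)=k|S|-2|E[S]|+2\sum_{v\in S}s(v)=d(S)+\sum_{v\in S}w(v).
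\end{equation}
Condition \eqref{eq:odd} says that $h(S)\ge k$ whenever $|S|$ is odd. Note that $h(S)\equiv k\pmod 2$ for such $S$.

Isolated vertices may be discarded. If $s(v)=0$ for all $v$, then $\Delta(G)\le k-1$, and Theorem \ref{thm:gs} gives the coloring. So let $v$ be a vertex with $s(v)>0$. Call a set $S$ \textit{full} if $v\in S$, $|S|$ is odd, and $h(S)=k$.

We claim that $v$ has a neighbor $v'$ lying in every full set. This is trivial if no set is full. Otherwise, let $S$ be a minimal full set. If $v$ had no neighbor in $S$, then $h(S)=h(S-v)+h(\{v\})\ge k+2s(v)>k$. So $v$ has a neighbor $v'\in S$. Let $S'$ be any full set. If $|S\cap S'|$ were even, then $S\setminus S'$ and $S'\setminus S$ would have odd size. The inequality $d(S)+d(S')\ge d(S\setminus S')+d(S'\setminus S)$ would then give
\[
2k=h(S)+h(S')\ge h(S\setminus S')+h(S'\setminus S)+2w(v)>2k.
\]
Hence $S\cap S'$ and $S\cup S'$ have odd size. Since $h$ is submodular, $S\cap S'$ is full. By minimality $S\subseteq S'$, which proves the claim.

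Delete an edge $e=vv'$ and lower $c(v')$ by one. This lowers $s(v)$ by one and leaves the other values of $s$ unchanged. By \eqref{eq:h}, the value $h(S)$ drops by two if $v\in S$ and $v'\notin S$, and is unchanged otherwise. By the claim and parity, \eqref{eq:odd} still holds. Color $G-e$ by induction. Finally, give $e$ a color missing at $v'$, or any color if none is missing.
\end{proof}

\section{Supermodular systems}\label{sec:system}
\subsection{Chains and critical sets}
Fix a supermodular system on $G$ with $c(v)\le k$ for all $v$. A partial coloring of $E$ is feasible if it is feasible for every $g_v$. Colorable and critical sets are defined accordingly.

Let $\pi$ be feasible. For $e\in\delta(v)$, let $M_v(e)$ be the union of the tight sets at $v$ that contain $e$. By Claim \ref{clm:uncross}, $M_v(e)$ is empty or tight, and it contains every tight set at $v$ that meets it. If $e$ is uncolored, the colors outside $\pi(M_v(e))$ are called \textit{available} for $e$ at $v$. By Claim \ref{clm:extend}, at least one color is available, and the available colors are exactly those that preserve feasibility at $v$.

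Let $\alpha\ne\beta$ be colors. An \textit{$\alpha\beta$-pairing} at $v$ is a collection of disjoint pairs in $\delta(v)$, each formed by an edge of color $\alpha$ and an edge of color $\beta$, such that every tight set at $v$ having both colors contains a pair. The minimal tight sets at $v$ having both colors are pairwise disjoint by Claim \ref{clm:uncross}. Choosing one pair in each of them gives a pairing, which we call \textit{standard}.

Given a pairing at every vertex, we follow the pairs and thereby split the edges of colors $\alpha$ and $\beta$ into alternately colored trails, called \textit{$\alpha\beta$-chains}. A chain is either closed or has exactly two \textit{free ends}. Here a free end is an incidence $(e,v)$ such that $e$ is in no pair at $v$. \textit{Exchanging $\alpha$ and $\beta$ on a chain preserves feasibility.} Indeed, a set can lose a color only if it has both $\alpha$ and $\beta$, and then it loses at most one. If such a set is tight, it contains a pair and so keeps both colors.

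We use two operations on systems.
\begin{description}
\item[Detaching.] For $Z\subseteq\delta(x)$, the system $G_Z$ is obtained as follows. Replace the end $x$ of each edge of $Z$ by a new leaf with no constraints, and keep at $x$ only the members of $\F_x$ disjoint from $Z$.
\item[Doubling.] Let $e$ join $w$ to a leaf with no constraints. Add a \textit{twin} $e'$ joining $w$ to another such leaf. Replace each $X\in\F_w$ containing $e$ by $X+e'$, with value $g_w(X)+1$. The new function is intersecting supermodular, and a feasible partial coloring stays feasible if $e'$ is left uncolored. Conversely, take a feasible partial coloring of the new system in which both twins are colored. Deleting one twin and renaming the other $e$ gives a feasible partial coloring of the old system. We call this \textit{selecting} a twin.
\end{description}

\begin{lem}\label{lem:link}
Let $T$ be critical, let $u=xy\in T$, and let $\pi$ be a feasible coloring of $T-u$. Put $Z=M_x(u)$. Let $\alpha$ be available for $u$ at $x$, and let $\beta$ be available for $u$ at $y$. Let $\pi^\beta$ extend $\pi$ by giving $u$ the color $\beta$.

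Then $\beta\in\pi(Z)$, and there is a smallest tight set $X_\beta$ at $x$ that contains $u$ and has the color $\beta$. For every edge $e\in X_\beta$ with $\pi(e)=\beta$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Uncoloring $e$ in $\pi^\beta$ gives a feasible coloring $\pi'$ of $T-e$ in $G$. It satisfies $M_x(e)=Z$ and $\pi'(Z)=\pi(Z)$.
\item Let $Q$ be a set of edges of colors $\alpha$ and $\beta$ with $e\in Q$ and $u\notin Q$. Exchanging the two colors on $Q$ in $\pi^\beta$ gives a coloring that is not feasible for $G_Z$.
\item The edges $u$ and $e$ are the two end edges of an $\alpha\beta$-chain of $\pi^\beta$ in $G_Z$, for any choice of pairings. In particular, $e$ is unique, and $u$ lies on a closed trail of odd length in $G$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $T$ is not colorable, $\beta$ is not available at $x$. So $\beta\in\pi(Z)$, and $X_\beta$ exists by Claim \ref{clm:uncross}. Call $Y\in\F_x$ \textit{exceptional} if $u\in Y$, $\beta\in\pi(Y)$, and $e\notin Y$. An exceptional set does not contain $X_\beta$, so it is not tight.

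(i) Feasibility is clear at the vertices other than $x$. At $x$, the value of $f$ drops only on exceptional sets, and only by one. It is unchanged on every superset of $Z$, so $Z$ is still a maximal tight set.

(ii) Suppose that the resulting coloring $\rho$ is feasible for $G_Z$. We show that $f_\rho(Y)\ge g_x(Y)$ for every $Y\in\F_x$ meeting $Z$. Then $T$ is colorable in $G$, a contradiction.

On $Z$, the coloring $\rho$ differs from $\pi$ in two ways: $u$ receives $\beta$, and some edges of color $\beta$, including $e$, receive the color $\alpha\notin\pi(Z)$. For $Y\subseteq Z$ it follows that $f_\rho(Y)\ge f_\pi(Y)$ unless $Y$ is exceptional, in which case $f_\rho(Y)\ge f_\pi(Y)-1\ge g_x(Y)$. It also follows that $f_\rho(Z)=g_x(Z)$. A set $Y\supsetneq Z$ is not tight for $\pi$ and satisfies $\rho(Y)\supseteq\pi(Y)$, so again $f_\rho(Y)\ge f_\pi(Y)-1\ge g_x(Y)$. For any other $Y$ meeting $Z$, these cases and \eqref{eq:sub} give
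\[
f_\rho(Y)\ge f_\rho(Y\cup Z)+f_\rho(Y\cap Z)-f_\rho(Z)\ge g_x(Y\cup Z)+g_x(Y\cap Z)-g_x(Z)\ge g_x(Y).
\]

(iii) The coloring $\pi^\beta$ is feasible for $G_Z$. By (ii), the chain containing $e$ also contains $u$. Both edges have a free end at a leaf, so they are the two end edges of this chain. Both have color $\beta$, so the chain has odd length. In $G$ it is a closed trail through $x$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:vizing}}
\begin{lem}\label{lem:fan}
Let $T$ be critical, and let $x$ be a vertex incident with an edge of $T$. Then some edge $xw\in T$ satisfies $c(w)+\mu(x,w)>k$.
\end{lem}
\begin{proof}
Suppose not. Take $u_0\in T\cap\delta(x)$ and a feasible coloring $\pi_0$ of $T-u_0$. Put $Z=M_x(u_0)$ and choose $\alpha\notin\pi_0(Z)$. Obtain $H$ from $G_Z$ by doubling every edge of $(Z\cap T)-u_0$. By our assumption, all function values in $H$ are at most $k$. Each new edge is constrained at one end only, and so is $u_0$. Coloring these edges one at a time with available colors, we extend $\pi_0$ to a feasible partial coloring $\psi$ of $H$.

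The \textit{copies} of a doubled edge are its two twins, and $u_0$ is its own only copy. For each $\beta\ne\alpha$, fix $\alpha\beta$-pairings for $\psi$. Two copies of color $\beta$ are \textit{mates} if they lie on the same $\alpha\beta$-chain. Every copy has a free end at a leaf, so it has at most one mate.

We construct an infinite sequence of copies $s_0=u_0,t_1,s_1,t_2,\ldots$ in which $t_{i+1}$ is the mate of $s_i$, and $s_i$ is the twin of $t_i$. Along with it we maintain an edge $u_i\in Z\cap T$ and a feasible coloring $\pi_i$ of $T-u_i$ in $G$ with these properties:
\begin{itemize}
\item $s_i$ is a copy of $u_i$, and $\pi_i$ has $M_x(u_i)=Z$ and $\alpha\notin\pi_i(Z)$;
\item $\pi_i$ agrees with $\psi$ outside $Z$, and gives each edge of $(Z\cap T)-u_i$ the $\psi$-color of a selected copy.
\end{itemize}
They hold for $i=0$, with the original edges selected.

Given stage $i$, put $\beta=\psi(s_i)$ and select $s_i$ for $u_i$. The selected copies then give the coloring $\pi_i^\beta$, which is therefore feasible for $G_Z$. So $\beta$ is available for $u_i$ at its end other than $x$. Let $u_{i+1}$ be the edge $e$ of Lemma \ref{lem:link}, and let $t_{i+1}$ be its selected copy. Suppose that the $\alpha\beta$-chain of $t_{i+1}$ in $H$ does not contain $s_i$. Exchanging colors on it and passing to the selected copies then contradicts Lemma \ref{lem:link}(ii). Hence $s_i$ and $t_{i+1}$ are mates. Let $\pi_{i+1}$ be given by Lemma \ref{lem:link}(i).

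The twin relation and the mate relation are two matchings on the copies, and $s_0$ has no twin. So the alternating walk $s_0,t_1,\dots,s_i,t_{i+1}$ is a path. In particular $t_{i+1}\ne s_0$, and $t_{i+1}$ has a twin $s_{i+1}$. This completes stage $i+1$. We obtain an infinite path on finitely many copies, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vizing}]
Suppose that there is no $k$-coloring, and let $T$ be critical. By Lemma \ref{lem:fan}, some vertex $w\in S$ is incident with an edge of $T$. Applying the lemma at $w$ gives an edge $ww'\in T$ with $w'\in S$. By Lemma \ref{lem:link}(iii), this edge lies on a closed trail of odd length, contrary to the hypothesis.
\end{proof}

\subsection{Proof of Theorem \ref{thm:shannon}}
\begin{proof}[Proof of Theorem \ref{thm:shannon}]
Suppose that $T$ is critical. Take $u_0=xy_0\in T$ and a feasible coloring $\pi_0$ of $T-u_0$. Put $Z=M_x(u_0)$ and choose $\alpha\notin\pi_0(Z)$. Among the colors available for $u_0$ at $y_0$, choose $\beta$ with $|X_\beta|$ minimum. Let $u_1=xy_1$ be the edge of color $\beta$ in $X_\beta$; we allow $y_1=y_0$. Let $\pi_1$ be the coloring of $T-u_1$ given by Lemma \ref{lem:link}(i). The coloring $\psi=\pi_0^\beta$ is feasible for $G_Z$ and extends both $\pi_0$ and $\pi_1$.

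We use standard pairings for $\psi$. By Lemma \ref{lem:link}(iii), each $u_i$ is paired at $y_i$ with an edge $a_i$ of color $\alpha$. This pair lies in a minimal $\psi$-tight set $Y_i$ having the colors $\alpha$ and $\beta$. The incidences $(a_0,y_0)$ and $(a_1,y_1)$ are distinct. Let $M_i\supseteq Y_i$ be the set $M_{y_i}(u_i)$ for $\psi$.

Let $\gamma\notin\psi(M_i)$. If we double $u_i$, then $\gamma$ is available for the twin. Selecting the twin shows that, under $\pi_i$, the color $\gamma$ is available for $u_i$ at $y_i$. Hence $\gamma\in\pi_0(Z)\setminus\{\beta\}$. This set has at most $\Delta-2$ colors, while each $M_i$ misses at least $k-\Delta$ colors. Since $2(k-\Delta)\ge\Delta-1$, we can fix a color $\gamma$ missing from both $M_0$ and $M_1$.

Let $X_\gamma$ be the set of Lemma \ref{lem:link} for $(\pi_0,u_0,\gamma)$, and let $e$ be its unique edge of color $\gamma$. If $X_\beta$ has the color $\gamma$, then $X_\gamma\subseteq X_\beta$, and so $X_\gamma=X_\beta$ by the choice of $\beta$. In any case, $e$ is the only edge of color $\gamma$ in the $\pi_0$-tight set $X_\beta\cup X_\gamma$. This set contains $u_0$ and $u_1$, so it is also $\pi_1$-tight. Therefore $e$ is also the edge of Lemma \ref{lem:link} for $(\pi_1,u_1,\gamma)$.

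Let $Q$ be the $\alpha\gamma$-chain of $\psi$ in $G_Z$ that contains $e$. Every tight set at $y_i$ containing $a_i$ lies in $M_i$ and so misses $\gamma$. Thus $(a_0,y_0)$ and $(a_1,y_1)$ are free ends of $\alpha\gamma$-chains. The chain $Q$ has only one free end besides the leaf end of $e$. So $a_i\notin Q$ for some $i$.

For this $i$, double $u_i$ and give its twin $u_i'$ the color $\gamma$. Add $\{u_i',a_i\}$ to the $\alpha\gamma$-pairing at $y_i$. We check that the result is again a pairing. Let $W$ be a tight set at $y_i$ having the colors $\alpha$ and $\gamma$. If $u_i\notin W$, then $W$ was tight before and contains an old pair. If $u_i\in W$, apply Claim \ref{clm:uncross} to $W$ and the tight set $Y_i+u_i'$. It shows that $W\cap Y_i$ is $\psi$-tight and has the colors $\alpha$ and $\beta$. By minimality $Y_i\subseteq W$, so $W$ contains the new pair.

Thus $Q$ is still a chain, and it avoids $u_i'$. Exchange the colors on $Q$ and select $u_i'$. The resulting coloring is feasible for $G_Z$, which contradicts Lemma \ref{lem:link}(ii) for $(\pi_i,u_i,\gamma)$.
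\end{proof}

\section{Proof of the main theorem}\label{sec:main}
\subsection{Critical sets are multigraphs}
\begin{thm}\label{thm:reduction}
Let $g$ be intersecting 2/3-supermodular and satisfy \eqref{eq:trivial}, and let $T\subseteq U$ be critical. Then there is a multigraph $G$ with edge set $T$ and vertex set $\K\subseteq\F$, without isolated vertices, such that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $X\in\K$ satisfies $\delta(X)=X\cap T$, and $c(X):=g(X)-|X\setminus T|\ge1$.
\item The set $T$ is critical for the system on $G$ given by $\F_X=\{\delta(X)\}$ and $g_X(\delta(X))=c(X)$.
\item Any two distinct members of $\K$ that intersect are in conflict.
\end{enumerate}
\end{thm}

We prove this through a series of claims. Call $Y\in\F$ \textit{effective} if $g(Y')<g(Y)$ for every $Y'\in\F$ with $Y'\subsetneq Y$. Every member of $\F$ contains an effective set of at least the same value. Since $f_\pi$ is monotone, feasibility needs to be checked on effective sets only.

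Let $u\in T$, and let $\pi$ be a feasible coloring of $T-u$. By Claim \ref{clm:extend}, every color occurs in a tight set containing $u$, but no such set has all the colors. So there are at least two maximal tight sets containing $u$. Any two of them conflict by Claim \ref{clm:uncross}. Hence there are exactly two, say $X$ and $W$, and
\begin{equation}\label{eq:cover}
\pi(X)\cup\pi(W)=[k],\qquad \pi(X)\ne[k],\qquad\pi(W)\ne[k].
\end{equation}
Every pair $\{X,W\}$ arising in this way, from any $u$ and $\pi$, is called a \textit{blocking pair}. Its members are \textit{blocking sets}, and each is a \textit{partner} of the other. The set $X\cap W$ is its \textit{bundle}. Every element of $T$ lies in a bundle, and every bundle meets $T$.

\begin{clm}\label{clm:block}
A blocking pair $\{X,W\}$ with bundle $A$ has the following properties.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item A member of $\F\setminus\{X,W\}$ that meets $A$ conflicts with neither $X$ nor $W$.
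\item $|(X\cup W)\cap T|>k$ and $T\not\subseteq A$. If $A\in\F$, then $g(X)+g(W)>k+g(A)$.
\item $X$ and $W$ are effective.
\item $W$ has a partner $V$ that is disjoint from $A$.
\end{enumerate}
\end{clm}
\begin{proof}
Property (B1) is the 2/3-supermodularity of $g$. The first two assertions of (B2) follow from \eqref{eq:cover}. The third follows from
\[
g(X)+g(W)\ge f_\pi(X\cup W)+f_\pi(A)\ge k+1+g(A).
\]

By (B1), Claim \ref{clm:uncross}, and maximality, every tight set containing $u$ other than $X$ and $W$ lies in $A$. Fix $\alpha\in\pi(W)\setminus\pi(X)$. Then $W$ is the only tight set that contains $u$ and has the color $\alpha$.

Suppose that $Y\in\F$, $Y\subseteq W$, and $g(Y)\ge g(W)$. Then $Y$ is tight and $f_\pi(Y)=f_\pi(W)$. So $Y$ contains $u$ and has the color $\alpha$, whence $Y=W$. By symmetry this proves (B3).

For (B4), take $e\in W$ of color $\alpha$. Give $u$ the color $\alpha$ and uncolor $e$. The value of $f$ drops only on sets that contain $u$, have the color $\alpha$, and avoid $e$. It drops by one there, and these sets are not tight. So the new coloring is feasible. As $f$ is unchanged on the supersets of $W$, the set $W$ is a maximal tight set containing $e$. Let $V$ be the other one. We have $V\ne X$ because $e\notin X$. Since $V$ conflicts with $W$, (B1) gives $V\cap A=\emptyset$.
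\end{proof}

\begin{clm}\label{clm:swallow}
Let $\{X,W\}$ be a blocking pair. Let $Y\not\subseteq X$ be an effective set that meets $X$ and does not conflict with it. Then $W\subseteq X\cup Y$.
\end{clm}
\begin{proof}
Put $A=X\cap W$ and $B=X\cup Y\in\F$. Since $Y$ is effective,
\[
g(B)\ge g(X)+g(Y)-g(X\cap Y)>g(X).
\]
By (B1), $B$ does not conflict with $W$. So $C=B\cap W$ belongs to $\F$, and $A\subseteq C\subseteq W$.

If $C=A$, then (B2) gives $g(B\cup W)\ge g(B)+g(W)-g(A)>k$, contrary to \eqref{eq:trivial}. Suppose that $A\subsetneq C\subsetneq W$. Apply (B1) to $C$ and then to $X\cup C$. This shows that $A$ and $X\cup W$ belong to $\F$, and that
\[
g(X)+g(C)\le g(X\cup C)+g(A),\qquad g(X\cup C)+g(W)\le g(X\cup W)+g(C).
\]
The sum of these inequalities says that $X$ and $W$ do not conflict, a contradiction. Hence $C=W$.
\end{proof}

\begin{clm}\label{clm:tri}
Let $\{X,W\}$ be a blocking pair with bundle $A$. If an effective set $Y\ne X,W$ meets $A$, then $Y\subseteq A$ or $Y\supseteq X\cup W$.
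\end{clm}
\begin{proof}
Suppose that $Y\not\subseteq A$, say $Y\not\subseteq X$. By (B1) and Claim \ref{clm:swallow}, we have $W\setminus X\subseteq Y$. Let $V$ be as in (B4). Then $V\cap W\subseteq W\setminus X\subseteq Y$. Also $Y\not\subseteq V$, because $Y$ meets $A$. The same reasoning for the pair $\{V,W\}$ gives $W\setminus V\subseteq Y$. Hence $W\subsetneq Y$. Now $Y\not\subseteq W$, and the same reasoning with $X$ and $W$ interchanged gives $X\setminus W\subseteq Y$.
\end{proof}

Regard the blocking pairs as the edges of a graph on the blocking sets. By a \textit{component} we mean a connected component of this graph. If an effective set properly contains a blocking set, then by Claim \ref{clm:tri} it properly contains each partner of that set. By induction,
\begin{equation}\label{eq:prop}
\text{an effective set that properly contains one set of a component contains them all.}
\end{equation}

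\begin{clm}\label{clm:module}
Let $\emptyset\ne R\subsetneq T$. Suppose that every effective set $Y$ meeting $R$ satisfies $Y\cap T\subseteq R$ or $R\subseteq Y$. Then $|R|<k$.
\end{clm}
\begin{proof}
Both $R$ and $T\setminus R$ are colorable. If $|R|\ge k$, we may choose the coloring of $R$ so that it uses all $k$ colors. Combine the two colorings. An effective set $Y$ that avoids $R$ is satisfied by the coloring of $T\setminus R$. If $Y\cap T\subseteq R$, it is satisfied by the coloring of $R$. If $R\subseteq Y$, it has $k$ colors. So $T$ is colorable, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
By Claim \ref{clm:tri} and (B2), Claim \ref{clm:module} applies to $A\cap T$ for each bundle $A$. Thus
\begin{equation}\label{eq:small}
|A\cap T|<k\quad\text{for every bundle }A.
\end{equation}
It follows that no blocking set $P$ lies in a bundle $X\cap W$. Otherwise, by (B3) and \eqref{eq:prop}, both $X$ and $W$ would contain a partner of $P$ as well, and (B2) would contradict \eqref{eq:small}.

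Choose a component $\K$ whose union $N$ has minimum size. We claim that
\begin{equation}\label{eq:ends}
\text{if }Y\in\K\text{ meets the bundle of a blocking pair }\{X,W\},\text{ then }Y\in\{X,W\}.
\end{equation}
Otherwise, Claim \ref{clm:tri} and the preceding paragraph give $Y\supseteq X\cup W$. By \eqref{eq:prop}, $Y$ then contains the union of the component of $X$. But $Y\subsetneq N$, since $Y$ does not contain its partners. This contradicts the choice of $\K$.

Put $R=N\cap T$. By \eqref{eq:ends}, each element of $R$ lies in exactly two members of $\K$, and these are partners. Regarding each element as an edge between these two members, we obtain a connected multigraph $G$ on $\K$ with edge set $R$. By Claim \ref{clm:tri} and \eqref{eq:prop}, an effective set meeting $R$ is of one of three types:
\begin{enumerate}
\item a member of $\K$;
\item a subset of the bundle of two adjacent members of $\K$;
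\item a superset of $N$.
\end{enumerate}
Since $|R|>k$ by (B2), Claim \ref{clm:module} gives $R=T$. Each $X\in\K$ is tight for a coloring that leaves an element of $X\cap T$ uncolored, so $c(X)\ge1$. This proves (a).

We turn to (b). A feasible partial coloring of $g$ whose domain is a subset of $T$ is feasible for the system on $G$. So every proper subset of $T$ is colorable in $G$. Suppose that $\pi:T\to[k]$ is a $k$-coloring of the system. If two parallel edges have the same color, recolor one of them with a color absent from their bundle. Such a color exists by \eqref{eq:small}, and no vertex loses a color. Repeating this, we may assume that parallel edges have distinct colors. Since $|T|>k$, we may then introduce the unused colors one at a time, on edges whose colors are repeated, until all $k$ colors occur.

Now $\pi$ is feasible for $g$. Effective sets of type 1 are satisfied by the definition of $c$. Those of type 2, and those disjoint from $T$, satisfy $f_\pi(Y)=|Y|$. Those of type 3 have $k$ colors. This contradicts the criticality of $T$ and proves (b).

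For (c), suppose that distinct $X,X'\in\K$ intersect and do not conflict. They are not adjacent in $G$, so they are incomparable by \eqref{eq:ends}. By Claim \ref{clm:swallow}, every neighbor $W$ of $X$ or of $X'$ lies in $X\cup X'$. Hence all edges at $W$ go to $X$ or $X'$. Since $G$ is connected, it is bipartite. This contradicts (b) and Lemma \ref{lem:link}(iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity follows from Claim \ref{clm:count}. For sufficiency, suppose that $g$ has no $k$-coloring. Take a critical set $T$, and let $G$, $\K$, and $c$ be as in Theorem \ref{thm:reduction}. By Lemma \ref{lem:fan}, every $X\in\K$ has a neighbor $W$ with
\begin{equation}\label{eq:over}
g(W)+|X\cap W|\ge c(W)+\mu(X,W)>k.
\end{equation}
Since $X$ and $W$ conflict, the hypothesis gives $g(X)\le k-1$. Thus $c(X)\le\min\{\deg(X),k-1\}$ for all $X\in\K$.

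The system on $G$ has no $k$-coloring. By Theorem \ref{thm:demand}, some $S=\{X_1,\dots,X_{2t+1}\}\subseteq\K$ violates \eqref{eq:odd}, and $t\ge1$ because $c(X)\le\deg(X)$. By Theorem \ref{thm:reduction}(c) and 2/3-supermodularity, no element lies in three members of $S$. So $S$ is an odd family. Finally,
\[
\sum_i g(X_i)=\sum_i c(X_i)+\sum_i|X_i\setminus T|>kt+|E^+[S]|+\Bigl|\bigcup_iX_i\setminus T\Bigr|=kt+\Bigl|\bigcup_iX_i\Bigr|.
\]
Hence $S$ is $k$-overfull.
\end{proof}

The lower bound in Corollary \ref{cor:main} follows from Claim \ref{clm:count}. The upper bound is Theorem \ref{thm:main} with $k=\max\{\Delta(g)+1,\Gamma(g)\}$.

\section{Implications of the extensions}\label{sec:impl}
Theorem \ref{thm:schrijver} is Theorem \ref{thm:vizing} for two vertices joined by the edge set $U$. Theorem \ref{thm:mizgraph} is the case of Theorem \ref{thm:vizing} in which $\F_v=\{\delta(v)\}$ and $S$ is stable.

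Next, assume the hypotheses of Theorem \ref{thm:miz}. Suppose that $X$ and $W$ conflict and $g(X)=k$. Then $X\in\mathcal L$, so $W\notin\mathcal L$, and therefore $g(W)+|X\cap W|\le k$. Thus Theorem \ref{thm:main} applies to every function covered by Theorem \ref{thm:miz}. Our arguments also give the conclusion of Theorem \ref{thm:miz} directly, without Theorem \ref{thm:gs}. If there were no $k$-coloring, then by \eqref{eq:over} every vertex of the multigraph in Theorem \ref{thm:reduction} would have a neighbor in $\mathcal L$. Two members of $\mathcal L$ would then be adjacent, and hence in conflict.

One natural statement remains open. Does every supermodular system with $\max_v c(v)<k$ have a $k$-coloring, provided that no odd family of sets taken from the families $\F_v$ is $k$-overfull? Theorems \ref{thm:demand}, \ref{thm:vizing}, and \ref{thm:shannon} give a positive answer when each $\F_v$ is $\{\delta(v)\}$, when $G$ is bipartite, and when $k$ reaches the Vizing or the Shannon bound. We have not been able to settle the general case. The reduction in Section \ref{sec:main} does not apply to it, because property (B1) can fail.

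\end{document}
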